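\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{2D models with continuous symmetry and singular interactions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ioffe, Shlosman and Velenik proved that a continuous finite-range interaction
on $\mathbb{Z}^2$ cannot break a compact connected Lie group of symmetries,
with a power-law bound on correlations. We give a short proof in which the
spin-wave is a truncated first-passage distance. One path count and one
Cauchy--Schwarz inequality show that the Gibbs kernel of a box contracts
observables of zero group average, and the theorem follows by iteration.
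Integrable singularities are covered by the same argument.
\end{abstract}

\section{Introduction and results}

\subsection{The problem and earlier work}

We consider fields $\phi=(\phi_x)_{x\in\mathbb{Z}^2}$ with values in a compact
space $S$, governed by the formal Hamiltonian
\begin{equation}
\mathcal{H}(\phi)=\sum_{x\in\mathbb{Z}^2}U\bigl(\phi_{\cdot+x}|_\Lambda\bigr).
\label{ham}
\end{equation}
The set $\Lambda\subset\mathbb{Z}^2$ is finite, $U$ is a real function on
$S^\Lambda$, and the free measure $\nu$ is a Borel probability measure on $S$.
A compact connected Lie group $G$ acts continuously on $S$, and hence on
configurations, by $(g\phi)_x=g\phi_x$. The question is whether a symmetry of
$U$ and $\nu$ under $G$ passes to all Gibbs measures.

After the work of Mermin and Wagner \cite{MW}, this was proved for smooth $U$
by Dobrushin and Shlosman \cite{DS}, and by another method by Pfister \cite{P}.
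Power-law bounds on correlations are due to McBryan and Spencer \cite{MS} for
the classical $O(n)$ models and to Shlosman \cite{S} for general smooth $U$.
All these arguments rotate the spins by a slowly varying angle, the
\emph{spin-wave}, and expand the energy to second order.

Ioffe, Shlosman and Velenik \cite{ISV} showed that continuity of $U$ is enough.
They split $U$ into a smooth part and a small remainder, and expand the
remainder into a sparse random set of bonds along which the spin-wave has to be
constant. Richthammer \cite{R1} carried this over to point processes, and
Gagnebin and Velenik \cite{GV} used it to bound the two-point function of
long-range $O(n)$-symmetric models. Hard-core constraints were treated, by a
more elaborate deformation, in \cite{R2,MP}.

\subsection{Invariance and decay for continuous interactions}

Our purpose is a short proof of the main theorem of \cite{ISV}. We write
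$\langle\cdot\rangle$ for expectation under a Gibbs measure $\mu$, and $|x|$
for the sup-norm of a site.

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item $U$ is continuous, and $U(g\phi)=U(\phi)$ for all $g\in G$ and
$\phi\in S^\Lambda$;
\item $\nu$ is $G$-invariant.
\end{itemize}
Then there are $C<\infty$ and $c>0$ such that every Gibbs measure $\mu$ of
(\ref{ham}) has the following properties.
\begin{itemize}
\item[(a)] $\mu$ is $G$-invariant.
\item[(b)] For $x\neq y$, $g\in G$ and all Borel sets $A,B\subset S$ for which
the ratio is defined,
\[
\left|\frac{\mu(\phi_x\in gA\mid\phi_y\in B)}{\mu(\phi_x\in A\mid\phi_y\in B)}
-1\right|\le C|x-y|^{-c}.
\]
\item[(c)] If $S$ is a homogeneous space of $G$ and $x\ne y$, then
$(\phi_x,\phi_y)$ has a density with respect to $\nu\otimes\nu$, and the
conditional density of $\phi_x$ satisfies
\[
\bigl|p_{x,y}(s\mid\phi_y=\psi)-1\bigr|\le C|x-y|^{-c}
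\qquad\text{for all }s,\psi\in S.
\]
In particular $|\langle\phi_x\cdot\phi_y\rangle|\le C|x-y|^{-c}$ when
$G=SO(n)$ and $S=\mathbb{S}^{n-1}$, $n\ge2$.
\end{itemize}
\end{theorem}

This differs from \cite[Theorem 1]{ISV} in two places. First, the law of
$(\phi_x,\phi_y)$ is allowed there to have an exceptional component of mass
$c_{xy}\le\exp(-\sqrt{|x-y|})$. Part (c) says that one can take $c_{xy}=0$.
Second, the last bound is printed there as
$0\le\langle\phi_x\cdot\phi_y\rangle\le C|x-y|^{-c}$. The left inequality
cannot hold in this generality: for $U=\phi_0\cdot\phi_{(1,0)}$ the rows are
independent antiferromagnetic chains, and horizontal neighbours are negatively
correlated. We therefore bound the absolute value.

A power law is the best general bound, as the low-temperature XY model shows
\cite{FS}.

\subsection{Integrable singularities}

The invariance is also obtained in \cite{ISV} for some discontinuous and
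unbounded interactions. We recover this under the same condition.

\begin{theorem}\label{sing}
Let $S=G=\mathbb{S}^1$, with Lebesgue free measure and nearest-neighbour
interaction $U(\phi_x-\phi_y)$. Suppose that
\begin{itemize}
\item $U=W-v$, where $W$ and $v$ are even, $W''$ is bounded, and $v\ge0$ is
measurable;
\item with $\varepsilon_0=6^{-16}$, for all $s_1,\dots,s_4\in\mathbb{S}^1$,
\begin{equation}
\int e^{-\sum_{i=1}^4U(s-s_i)}\,ds\le
(1+\varepsilon_0)\int e^{-\sum_{i=1}^4W(s-s_i)}\,ds .
\label{integ}
\end{equation}
\end{itemize}
Then every Gibbs measure is rotation invariant, and the power-law estimate of
Proposition~\ref{decay} below holds.
\end{theorem}

The other theorems of \cite{ISV}, on infinite range, non-compact groups and
examples of symmetry breaking, are not considered here.

\subsection{The method and its sources}

The proof of Theorem~\ref{main} in \cite{ISV} builds many short disjoint dual
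circuits avoiding the random bonds, using the max-flow min-cut theorem in each
dyadic annulus. It then conditions on the layers between the circuits and
estimates a convolution on the circle by Fourier analysis. General $\Lambda$
needs a coarse-graining, and general $G$ a reduction to the circle. A second
route, taken in \cite{R1,GV} and in the long-range part of \cite{ISV}, flattens
a multiscale spin-wave on each random cluster. One must then estimate the
random energy of the result.

We keep the expansion of \cite{ISV} and replace what follows it by two
observations.
\begin{itemize}
\item Give the random bonds length $0$ and the others length $1$. The distance
to the outside of a box is then constant on clusters and $1$-Lipschitz for
\emph{every} realization. Used as the spin-wave, it has a deterministic energy
bound. This is the quantity that appears in \cite{ISV} as the capacity of a
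minimal cut, so the circuits need never be constructed.
\item It suffices to work at one scale, with an arbitrary finite bound on the
energy. Averaging the resulting inequality over $G$ gives a strict contraction
in the sup-norm, which can be iterated.
\end{itemize}
All $\Lambda$, $S$ and $G$ are treated at once.

The remaining ingredients are known. Rotating in both directions is Pfister's
idea \cite{P}, and we use it in the Cauchy--Schwarz form found in
\cite[Section 1.1]{MP}. We smooth $U$ by Moreau's inf-convolution \cite{Mo},
and read the expansion as a joint law in the manner of Edwards and Sokal
\cite{ES}. The path count is the usual Peierls bound. The iteration resembles
the passage from a Harnack inequality to H\"older continuity. For smooth $U$,
a power law is derived from Pfister's argument, applied scale by scale, in
\cite[Section 2.6]{PS}. As we recall, those notes also announce work of
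Gagnebin, Mi{\l}o\'s and Peled on measurable potentials, which we have not seen.

\section{Proofs}

\subsection{Notation and the main estimate}

By adding dummy variables to $U$ we may take $\Lambda=\{0,\dots,r\}^2$ with
$r\ge1$. A \emph{block} is a translate $b$ of $\Lambda$, and $U_b$ is the
corresponding term of (\ref{ham}). For $n\ge1$ let $V_n=\{x:|x|<n\}$, and let
$\mathcal{E}_n$ be the set of blocks meeting $V_n$. Put $L=2r+1$. We use only
the following geometric facts:
\begin{equation}
\begin{gathered}
\text{a block has diameter $r$ and at most $L^2$ sites,}\\
\text{it meets at most $L^2$ blocks, and $|\mathcal{E}_n|\le(Ln)^2$.}
\end{gathered}
\label{geom}
\end{equation}

Let $\mathcal{F}_n$ be the space of bounded measurable functions of the spins
in $V_n$, and let $\|\cdot\|$ be the sup-norm. The Gibbs kernel of $V_n$ is
\[
P_nf(\eta)=\frac1{Z_n(\eta)}\int f(\phi)\prod_{b\in\mathcal{E}_n}
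e^{-U_b(\phi)}\,d\phi ,
\]
where $\phi=\eta$ outside $V_n$ and $d\phi=\prod_{x\in V_n}\nu(d\phi_x)$.
Directly from the definition,
\begin{equation}
P_NP_n=P_N\quad(N\ge n),\qquad P_n(f\circ g)=(P_nf)\circ g,\qquad
P_n\mathcal{F}_n\subset\mathcal{F}_{n+r}.
\label{kernel}
\end{equation}
A Gibbs measure satisfies $\langle fh\rangle=\langle(P_nf)h\rangle$ whenever
the bounded function $h$ depends only on spins outside $V_n$.

Let $dg$ be the Haar probability measure. We call $f$ \emph{centred} if
$\int_Gf(g\phi)\,dg=0$ for every $\phi$. For instance, $f\circ g-f$ is always
centred. Everything will follow from one estimate.

\begin{proposition}\label{decay}
There is $c>0$ such that, for all $n,N\ge1$ and every centred
$f\in\mathcal{F}_n$,
\[
\|P_Nf\|\le2\,(n/N)^c\,\|f\|.
\]
\end{proposition}

From now on $\varepsilon=(2L)^{-4}$.

\subsection{Splitting the interaction}

Since $G$ is compact and connected, every $g\in G$ can be written as $\exp X$,
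with $X$ in a fixed bounded subset of the Lie algebra. Choose such an $X$ and
put $g^t=\exp(tX)$. For a real function $\tau$ on the sites, define
$(g^\tau\phi)_x=g^{\tau(x)}\phi_x$.

\begin{lemma}\label{split}
There is $K<\infty$ with the following property. For every $g\in G$ there is a
measurable function $W$ on $S^\Lambda$, invariant under all $g^t$,
$t\in\mathbb{R}$, such that $U\le W\le U+\varepsilon$ and
\begin{equation}
W(g^\tau\phi)+W(g^{-\tau}\phi)-2W(\phi)\le2K\|\tau\|_2^2
\qquad(\tau\in\mathbb{R}^\Lambda).
\label{semi}
\end{equation}
\end{lemma}

\begin{proof}
By continuity and compactness there is $\delta>0$, independent of $g$ and
$\phi$, such that $|U(g^\sigma\phi)-U(\phi)|\le\varepsilon$ for all
$\sigma\in\mathbb{R}^\Lambda$ with $\|\sigma\|_2\le\delta$. Put
$K=2\|U\|/\delta^2$ and
\[
W(\phi)=\varepsilon+\inf_{\sigma\in\mathbb{R}^\Lambda}
\bigl\{U(g^\sigma\phi)+K\|\sigma\|_2^2\bigr\}.
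\]
The choice of $K$ gives $W\ge U$, and $\sigma=0$ gives $W\le U+\varepsilon$.
The infimum may be taken over rational $\sigma$, so $W$ is measurable. It is
invariant because $g^t$ commutes with $g^\sigma$. Finally, for every $\sigma$,
\[
W(g^{\pm\tau}\phi)\le\varepsilon+U(g^\sigma\phi)+K\|\sigma\mp\tau\|_2^2 .
\]
Adding the two inequalities and minimizing over $\sigma$ gives (\ref{semi}).
\end{proof}

\subsection{The spin-wave}

Let $R\subset\mathcal{E}_{Ln}$, and call its blocks \emph{rigid}. We say that
$R$ is \emph{good} if there is a function $\tau:\mathbb{Z}^2\to[0,1]$ which
\begin{itemize}
\item equals $1$ on $V_n$ and $0$ outside $V_{Ln}$;
\item is constant on each rigid block, and varies by at most $1/n$ on each
block.
\end{itemize}

\begin{lemma}\label{wave}
Let $R$ be random, with $\mathbb{P}(F\subset R)\le\varepsilon^{|F|}$ for every
family $F$ of blocks contained in $V_{Ln}$. Then $R$ is good with probability
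at least $3/4$.
\end{lemma}

\begin{proof}
A \emph{chain} from $x$ to $y$ is a sequence of blocks in which consecutive
blocks meet, the first contains $x$ and the last contains $y$. Let $d(x,y)$ be
the least number of non-rigid blocks in such a chain, with $d(x,x)=0$. This is
a pseudometric. Two sites of one block are at distance at most $1$, and at
distance $0$ if the block is rigid. Hence
\[
\tau(x)=\min\bigl\{1,\ d(x,\mathbb{Z}^2\setminus V_{Ln})/n\bigr\}
\]
has all the required properties, unless $\tau(x)<1$ for some $x\in V_n$.

In that case a chain with fewer than $n$ non-rigid blocks leads from $x$ out of
$V_{Ln}$. After erasing loops, its blocks are distinct. Since $n+2nr=Ln$, the
chain has more than $2n$ blocks, and the first $2n$ lie in $V_{Ln}$. At least
$n$ of these are rigid. By (\ref{geom}) there are at most
$(Ln)^2(L^2)^{2n-1}=n^2L^{4n}$ choices for the first $2n$ blocks, and at most
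$4^n$ ways to select $n$ of them. So this case has probability at most
$n^2(4L^4\varepsilon)^n=n^24^{-n}\le1/4$.
\end{proof}

\subsection{The estimate at one scale}

\begin{lemma}\label{scale}
Let $M=e^{KL^6}$. For all $n\ge1$, $g\in G$ and $u\in\mathcal{F}_n$ with
$0\le u\le1$,
\begin{equation}
P_{Ln}(u\circ g)\le\tfrac14+M\sqrt{P_{Ln}u}\,.
\label{harnack}
\end{equation}
\end{lemma}

\begin{proof}
Fix $g$ and the boundary condition $\eta$. Take $W$ from Lemma~\ref{split} and
put $v=W-U$. For $R\subset\mathcal{E}_{Ln}$ let
\[
w_R(\phi)=\frac1{Z_{Ln}(\eta)}\prod_{b\in\mathcal{E}_{Ln}}e^{-W_b(\phi)}
\prod_{b\in R}\bigl(e^{v_b(\phi)}-1\bigr)\ \ge0 .
\]
The sum of the $w_R$ is the Gibbs density in $V_{Ln}$, so these weights define
a joint law of $(\phi,R)$. Given $\phi$, the blocks are rigid independently,
with probabilities $1-e^{-v_b(\phi)}\le\varepsilon$. By Lemma~\ref{wave}, $R$
is good with probability at least $3/4$.

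For each good $R$ choose $\tau$ as in the definition and put $T_R=g^\tau$. This
map preserves the boundary condition and the measure $d\phi$, and
$u\circ T_R=u\circ g$. On a rigid block $\tau$ is constant, so $T_R^{\pm1}$
leaves $v_b$ unchanged. On any block, the invariance of $W$ lets us subtract
$\min_b\tau$ from $\tau$ before applying (\ref{semi}). This gives
\[
W_b\circ T_R+W_b\circ T_R^{-1}-2W_b\le2KL^2/n^2 .
\]
There are at most $L^4n^2$ blocks in $\mathcal{E}_{Ln}$, so the powers of $n$
cancel in the sum over $b$; this is where the dimension matters. We obtain
\[
w_R\le M\sqrt{(w_R\circ T_R)\,(w_R\circ T_R^{-1})}\,.
\]
Now apply the Cauchy--Schwarz inequality, with all sums running over good $R$:
\begin{align*}
P_{Ln}(u\circ g)(\eta)-\tfrac14
&\le\sum_R\int(u\circ T_R)\,w_R\,d\phi\\
&\le M\Bigl(\sum_R\int(u^2w_R)\circ T_R\,d\phi\Bigr)^{1/2}
\Bigl(\sum_R\int w_R\circ T_R^{-1}\,d\phi\Bigr)^{1/2}.
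\end{align*}
Since $T_R$ preserves $d\phi$ and $u^2\le u$, the first sum is at most
$P_{Ln}u(\eta)$ and the second is at most $1$.
\end{proof}

\subsection{Iteration: proof of Proposition~\ref{decay}}

Let $f\in\mathcal{F}_n$ be centred, with $\|f\|\le1$. Apply (\ref{harnack}) to
$u=(1\pm f)/2$ and integrate over $g\in G$. The left side becomes $1/2$, so
$P_{Ln}u\ge1/(16M^2)$ for both signs. Thus every centred $f\in\mathcal{F}_n$
satisfies
\[
\|P_{Ln}f\|\le\theta\|f\|,\qquad\theta=1-\frac1{8M^2}.
\]

Define $c>0$ by $(2L)^{-c}=\theta$. We fix $N$ and use downward induction on
$n$. If $2Ln>N$ there is nothing to prove, because $2(n/N)^c\ge2\theta\ge1$.
Otherwise put $f'=P_{Ln}f$. By (\ref{kernel}), $f'$ is centred, belongs to
$\mathcal{F}_{2Ln}$, and satisfies $P_Nf'=P_Nf$. The induction hypothesis gives
\[
\|P_Nf\|\le2\,(2Ln/N)^c\,\theta\|f\|=2\,(n/N)^c\|f\|.
\qquad\rule{0.5em}{0.5em}
\]

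\subsection{Invariance and decay: proof of Theorem~\ref{main}}

(a) For $f\in\mathcal{F}_n$ and $g\in G$, Proposition~\ref{decay} gives
\[
\langle f\circ g-f\rangle=\langle P_N(f\circ g-f)\rangle\longrightarrow0
\qquad(N\to\infty).
\]
Bounded local functions determine $\mu$, so $\mu$ is $G$-invariant.

\medskip\noindent
(b) Translates of Gibbs measures are Gibbs measures, so we may take $x=0$. Put
$N=|y|$, so that $y\notin V_N$. Let
$h_A=P_1\mathbf{1}_{\{\phi_0\in A\}}\in\mathcal{F}_{r+1}$ be the conditional
probability of $\{\phi_0\in A\}$ given all other spins. With
$Q=e^{2L^2\|U\|}$ we have
\[
Q^{-1}\nu(A)\le h_A\le Q\,\nu(A),\qquad h_{gA}=h_A\circ g^{-1}.
\]
Hence $h_{gA}-h_A$ is centred and has norm at most $Q\nu(A)$. Let $m$ be the
law of $(\phi_0,\phi_y)$. Then
$m(A\times B)=\langle h_A\mathbf{1}_{\{\phi_y\in B\}}\rangle$, and
Proposition~\ref{decay} yields
\begin{align}
|m(gA\times B)-m(A\times B)|
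&=\bigl|\bigl\langle P_N(h_{gA}-h_A)\,\mathbf{1}_{\{\phi_y\in B\}}
\bigr\rangle\bigr|\nonumber\\
&\le\kappa\,\nu(A)\,\mu(\phi_y\in B),
\label{rect}
\end{align}
where $\kappa=2Q(r+1)^cN^{-c}$. Dividing by
$m(A\times B)\ge Q^{-1}\nu(A)\mu(\phi_y\in B)$ proves (b), with
$C=2Q^2(r+1)^c$.

\medskip\noindent
(c) When $G$ acts transitively, $\int_G\mathbf{1}_{gA}(s)\,dg$ does not depend
on $s$. Integrating over $s$ shows that it equals $\nu(A)$. With (a), this
implies that $\phi_y$ has law $\nu$. Averaging (\ref{rect}) over $g$ now gives
\[
|m(A\times B)-\nu(A)\nu(B)|\le\kappa\,\nu(A)\nu(B).
\]
By the monotone class theorem, this bound extends from rectangles to all
measurable subsets of $S\times S$. So $m$ has a density $p$ with
$|p-1|\le\kappa$ almost everywhere. We may take for $p$ the $\mu$-average of
the Gibbs density in the volume $\{0,y\}$, which is continuous. As $\nu$ has
full support, the bound then holds everywhere. Since $\phi_y$ has law $\nu$,
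$p(\cdot,\psi)$ is the conditional density given $\phi_y=\psi$. On the sphere,
$s\cdot\psi$ has mean zero under $\nu\otimes\nu$, so
\[
|\langle\phi_0\cdot\phi_y\rangle|
=\Bigl|\iint(s\cdot\psi)\,\bigl(p(s,\psi)-1\bigr)\,\nu(ds)\,\nu(d\psi)\Bigr|
\le\kappa .\qquad\rule{0.5em}{0.5em}
\]

\subsection{Integrable singularities: proof of Theorem~\ref{sing}}

Take the nearest-neighbour bonds as blocks. Then (\ref{geom}) holds with $r=1$
and $L=3$, and $\varepsilon_0=\varepsilon^4$. The partition functions are
finite, as one sees from (\ref{integ}) by integrating first over the even and
then over the odd sites. In place of Lemma~\ref{split} we use the given $W$.
It satisfies (\ref{semi}) with $K=\pi^2\|W''\|$, by Taylor's formula.

The upper bound on $v$ entered the proof of Lemma~\ref{scale} only through the
hypothesis of Lemma~\ref{wave}, which we now check directly. Under the joint
law of $(\phi,R)$, condition on the spins at the odd sites. Each bond has
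exactly one even endpoint, so the weight factorizes over the even sites. For
an even $x\in V_{3n}$, the events ``some bond at $x$ is rigid'' are therefore
conditionally independent. The complement of such an event has conditional
probability
\[
\frac{\int e^{-\sum_iW(s-s_i)}\,ds}{\int e^{-\sum_iU(s-s_i)}\,ds}
\ge\frac1{1+\varepsilon_0}\ge1-\varepsilon_0,
\]
where $s_1,\dots,s_4$ are the spins adjacent to $x$. A family $F$ of bonds in
$V_{3n}$ has at least $|F|/4$ distinct even endpoints. Hence
$\mathbb{P}(F\subset R)\le\varepsilon_0^{|F|/4}=\varepsilon^{|F|}$.
The proofs of Lemma~\ref{scale}, Proposition~\ref{decay} and
Theorem~\ref{main}(a) now apply unchanged.\ \rule{0.5em}{0.5em}

\end{document}
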